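\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ag}{\mathfrak A}
\newcommand{\Gr}{\mathrm G}
\newcommand{\Gt}{\tilde{\mathrm G}}
\newcommand{\ea}{\mathsf a}
\newcommand{\ev}{\mathsf v}
\newcommand{\ew}{\mathsf w}
\newcommand{\ey}{\mathsf y}
\newcommand{\ez}{\mathsf z}
\newcommand{\et}{\mathsf t}
\newcommand{\sy}[2]{\langle #1\,|\,#2\rangle}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\title{\bfseries A short proof of Kuz'min's theorem on right alternative metabelian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A.~Kuz'min found a finitely based variety $\V$ of right alternative metabelian algebras, over any field of characteristic different from $2$ and $3$, whose Grassmann algebra of rank~$2$ has no finite basis of identities. He gave an explicit infinite basis and showed that the Grassmann envelope of a five-dimensional superalgebra has the same identities. We give a short elementary proof of all these assertions. In place of a linear basis of the relatively free algebra, it uses two linear relations between the coefficients of an identity and an induction on the leading term.
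\end{abstract}

\begin{quote}\small
{\bfseries Key words:} finite basis problem, right alternative algebra, metabelian algebra, Grassmann envelope, superalgebra, leading term.
\end{quote}

\section*{Introduction}

A variety of algebras is \textit{finitely based} if finitely many identities define it, and \textit{Spechtian} if all its subvarieties are finitely based. By a theorem of A.~R.~Kemer~\cite{Kemer}, associative algebras in characteristic~$0$ form a Spechtian variety. For other classes of algebras, see the survey by V.~Drensky~\cite{Drensky}.

Right alternative algebras fail to have this property already in the metabelian case, as V.~P.~Belkin~\cite{Belkin} showed in 1976. Ten years later, I.~M.~Isaev~\cite{Isaev} found finite-dimensional right alternative metabelian algebras with no finite basis of identities. A right-symmetric counterpart is due to N.~Ismailov and U.~Umirbaev~\cite{IU}. A sufficient condition for a variety of right alternative metabelian algebras to be Spechtian was given by A.~Kuz'min~\cite{K06}.

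\medskip

All algebras below are over a field $\F$ of characteristic different from $2$ and~$3$. Write $(x,y,z)=(xy)z-x(yz)$, $x\circ y=xy+yx$, and $[x,y]=xy-yx$. The identities
\begin{equation}\label{ra}
(x,y,y)=0,\qquad (xy)(zt)=0
\end{equation}
define the \textit{variety $\mathrm{RA}_2$ of right alternative metabelian algebras}. Let $\V$ be its subvariety given by
\begin{align}
(x\circ y)\circ z&=0,\label{jord}\\
[(x,yz,x),t]&=0.\label{comm}
\end{align}

Let $\Gr=\Gr_0\oplus\Gr_1$ be the Grassmann algebra on $e_1,e_2,\dots$ with its usual grading. A superalgebra $\mathcal S=\mathcal S_0\oplus\mathcal S_1$ is a \textit{$\V$-superalgebra} if its \textit{Grassmann envelope} $\Gr(\mathcal S)=\Gr_0\otimes\mathcal S_0+\Gr_1\otimes\mathcal S_1$ belongs to~$\V$. Take for $\mathcal S$ the free $\V$-superalgebra on odd generators $u_1,\dots,u_r$. The elements $u_{ij}=e_{i+rj}\otimes u_i$, where $1\leqslant i\leqslant r$ and $j\geqslant0$, generate a subalgebra $\Gt_r(\V)$ of $\Gr(\mathcal S)$, the \textit{Grassmann $\V$-algebra of rank~$r$}. The same definitions apply to $\mathrm{RA}_2$.

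S.~V.~Pchelintsev~\cite{Pch} proved that the variety $\Var\Gt_r(\mathrm{RA}_2)$ generated by $\Gt_r(\mathrm{RA}_2)$ is Spechtian for $r=1$ and is not for $r=2$. A.~Kuz'min then showed that a Grassmann algebra of a finitely based variety may itself have no finite basis of identities.

\begin{theorem*}[A.~Kuz'min~\cite{K15}]
The variety $\Var\Gt_2(\V)$ is not finitely based. Within $\V$ it is defined by the identities
\begin{equation}\label{system}
\biggl(x,\Bigl(y_1,\ldots,\bigl(y_{n-1},(y_n,x,y_n),y_{n+1}\bigr),\ldots,y_{2n-1}\Bigr),x\biggr)=0,\quad n=1,2,\ldots
\end{equation}
It also equals $\Var\Gr(\A)$ for a five-dimensional superalgebra $\A$ that has two odd generators and a one-dimensional even part.
\end{theorem*}

We give a simpler proof of this theorem. The proof in~\cite{K15}, the only earlier one known to us, constructs bases for the multilinear components of two free algebras: that of $\V$ and that of the subvariety~\eqref{system}. The second basis is the hard part. It requires three auxiliary polynomials, several rewriting procedures, and three independence arguments \cite[Secs.~4--6]{K15}. We need neither basis. Two substitutions in $\A$ show that the leading term of an identity can always be cancelled by a linearization of~\eqref{system}. This is Lemma~\ref{key}, the new step of the proof. Its model is the leading-term argument for Specht modules \cite[\S8]{James}, although no representation theory is used.

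The operator relations, the standard monomials, the superalgebra $\A$ with its test substitutions, and the properties of the monomials $h_n$ in Section~3 come from~\cite{K15}. So do the arguments that the system~\eqref{system} is independent and holds in $\Gt_2(\V)$. We prove everything that we use from that paper.

\section{Linear generators of the free $\V$-algebra}

\subsection{Common notations}

By $\Ag$ we denote the free algebra of $\V$ on $x_1,x_2,\dots$ The identities \eqref{ra}--\eqref{comm} are equivalent to their linearizations, so $\Ag$ is graded by degree. For $A\in\V$, let $\mathrm T(A)\subseteq\Ag$ be the T-ideal of identities of~$A$. Operators are written on the right: $pL_q=qp$ and $pR_q=pq$. We abbreviate $L_{x_i}$, $R_{x_i}$ to $L_i$,~$R_i$.

Let $f(x_1,\dots,x_d)$ be multilinear, let $b_1,\dots,b_d$ be homogeneous elements of a superalgebra $\mathcal S$, and let $\gamma_i\in\Gr$ have the parity of~$b_i$. Then
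\begin{equation}\label{super}
f(\gamma_1\otimes b_1,\dots,\gamma_d\otimes b_d)=\gamma_1\cdots\gamma_d\otimes\tilde f(b_1,\dots,b_d).
\end{equation}
Here the \textit{supervalue} $\tilde f(b_1,\dots,b_d)$ is computed by putting $x_i=b_i$ and multiplying each monomial by the sign of the order in which the variables with odd values occur in it. Thus $f$ is an identity of $\Gr(\mathcal S)$ exactly when all its supervalues on a homogeneous basis of $\mathcal S$ vanish.

\subsection{Operator relations}

\begin{lm}\label{operators}
An algebra $A\in\mathrm{RA}_2$ belongs to $\V$ if and only if
\begin{equation}\label{alt}
L_xR_x=0\ \text{ on }A,\qquad R_xL_xR_y=0\ \text{ on }A^2.
\end{equation}
In that case we also have
\begin{equation}\label{rewrite}
R_xR_y=0,\qquad L_xL_y=L_yR_x-R_xL_y\qquad\text{on }A^2.
\end{equation}
\end{lm}

\begin{proof}
Right alternativity gives $(yx)x=yx^2$ and $x(x\circ y)=x^2y+(xy)x$, whence
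\[
(x\circ y)\circ x-x^2\circ y=2(xy)x.
\]
So \eqref{jord} implies $L_xR_x=0$. Conversely, $L_xR_x=0$ linearizes to $(xy)z=-(zy)x$. For $y=x$ this reads $x^2\circ z=0$, which is equivalent to~\eqref{jord}.

Now assume $L_xR_x=0$ and take $u\in A^2$. Then $(ux)y=-(yx)u=0$ and $y(xu+ux)=(yx)u+(yu)x=(yu)x$, which proves~\eqref{rewrite}. Next,
\[
(x,u,x)=-uR_xL_x,\qquad uR_xL_xL_y=uR_xL_yR_x=-uR_xL_xR_y.
\]
Hence $[(x,u,x),y]=-2uR_xL_xR_y$, and \eqref{comm} is equivalent to the second relation in~\eqref{alt}.
\end{proof}

\subsection{Standard monomials}

A \textit{chain} is an operator $H=L_{p_1}R_{p_2}\cdots L_{p_{2m-1}}R_{p_{2m}}$, $m\geqslant0$, on an algebra of~$\V$. By~\eqref{alt}, a chain vanishes when two neighbouring arguments coincide. Therefore \textit{a chain is skew-symmetric in all its arguments}. Right alternativity and \eqref{rewrite} also give
\begin{equation}\label{square}
x^2L_y=xL_yR_x,\qquad x^2L_yR_z=0.
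\end{equation}
In particular, $(xy)H=-(yx)H$ for every nonempty chain~$H$.

A monomial of degree at least $3$ is \textit{standard} if it has one of the forms
\begin{align*}
&x_iH,\quad x_iHL_k &&(\textit{the first kind}),\\
&(x_ix_j)H,\quad (x_ix_j)HL_k,\quad i<j &&(\textit{the second kind}),
\end{align*}
where $H$ is a chain whose arguments are generators with strictly increasing indices.

\begin{lm}\label{span}
Each monomial of degree at least $3$ in $\Ag$ is a linear combination of standard monomials of the same multidegree. Each T-ideal of $\Ag$ is generated by its multilinear elements.
\end{lm}

\begin{proof}
Since $\Ag$ is metabelian, a nonzero monomial is obtained from some $x_ix_j$ by multiplications by generators. By \eqref{rewrite} and induction on the number of $L$'s, we may assume that left and right multiplications alternate. If the first of them is an $R$, we write $x_ix_j=x_jL_i$ and reorder the chain; this gives the first kind. If it is an $L$, we reorder the chain and use \eqref{square} and its linearization to arrange $i<j$; this gives the second kind, modulo the first.

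Consequently, any $f\in\Ag$ can be written with degree at most $3$ in each variable. As $|\F|>3$, the Vandermonde argument puts the multihomogeneous components of $f$ in the T-ideal of~$f$. As $3!\neq0$ in $\F$, each component generates the same T-ideal as its complete linearization.
\end{proof}

\section{Auxiliary $\V$-superalgebras}

Let $\B$ be the superalgebra with one even basis element $\ea$ and five odd basis elements $\ey,\ez,\ev,\ew,\et$, in which
\[
\ez\ez=\ey\ev=\ev\ey=\ea,\qquad \ey\ea=\ev,\qquad \ez\ea=\et\ea=\ew,
\]
and the other products of basis elements are zero. The odd elements $\ey,\ez$ generate the subalgebra $\A$ with basis $\ea,\ey,\ez,\ev,\ew$. This is the superalgebra of the Theorem. The element $\et$ serves only to show that the identities~\eqref{system} do not hold in~$\V$.

Odd elements of $\B$ commute. Moreover, for basis elements $p,q,r$,
\begin{equation}\label{triple}
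(pq)r=0,\quad\text{except that}\quad(\ey\ea)\ey=\ea.
\end{equation}
So a nonempty chain with basis arguments kills every basis element, with the single exception $\ea(L_{\ey}R_{\ey})^m=\ea$.

\begin{lm}\label{model}
Both $\B$ and $\A$ are $\V$-superalgebras.
\end{lm}

\begin{proof}
The span $\B^2$ of $\ea,\ev,\ew$ has zero multiplication, so $\Gr(\B)$ is metabelian. On basis elements we have
\[
(\ey,\ea,\ey)=\ea=-(\ey,\ey,\ea),\qquad (p,q,r)=-p(qr)=(p,r,q)\quad\text{for odd }q,r,
\]
and all other associators vanish. Hence $\Gr(\B)$ is right alternative. By Lemma~\ref{operators}, it remains to consider the linearizations of~\eqref{alt}, namely
\[
(x_1x_3)x_2+(x_2x_3)x_1,\qquad
\bigl(x_1((x_3x_4)x_2)\bigr)x_5+\bigl(x_2((x_3x_4)x_1)\bigr)x_5.
\]
By~\eqref{triple}, all four monomials vanish on basis elements unless $x_1=x_2=\ey$. In that case the two terms of each supervalue cancel, because $\ey$ is odd.
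\end{proof}

\section{Auxiliary polynomials}

\subsection{Monomials $h_n$}

For $n\geqslant1$, consider the following monomial of degree $2n+3$:
\[
h_n=(xy)L_xR_yKL_x,\qquad K=L_{z_1}R_{z_2}\cdots L_{z_{2n-3}}R_{z_{2n-2}}.
\]
For $n=1$ the chain $K$ is empty.

\begin{lm}\label{monomial}
In $\V$, the $n$-th identity \eqref{system} is equivalent to $h_n=0$.
\end{lm}

\begin{proof}
Since $(p,q,r)=q[L_p,R_r]$, the left side of \eqref{system} is
\[
x[L_{y_n},R_{y_n}][L_{y_{n-1}},R_{y_{n+1}}]\cdots[L_{y_1},R_{y_{2n-1}}][L_x,R_x].
\]
The last factor equals $-R_xL_x$. By~\eqref{rewrite}, a factor $[L_p,R_r]$ that is followed by a right multiplication may be replaced by $-R_rL_p$. Doing so from right to left, we get $\pm(xy_n)HL_x$, where $H$ is a chain in $x,y_1,\dots,y_{2n-1}$. After reordering $H$ and renaming the variables, this is $\pm h_n$.
\end{proof}

\begin{lm}\label{rigid}
In any algebra $A\in\V$, the values of $h_n$ lie in the annihilator and depend only on the classes of the arguments modulo~$A^2$.
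\end{lm}

\begin{proof}
A chain containing $x$ twice is zero. Together with \eqref{rewrite}, this gives
\[
h_nR_t=0,\qquad h_nL_t=(xy)L_xR_yK(L_tR_x-R_xL_t)=0.
\]
All the operators in $h_n$ act on $A^2$, where they depend only on their arguments modulo~$A^2$. If we add $u,u'\in A^2$ to $x,y$, the initial factor $xy$ changes by $uR_y+u'L_x$. This has no effect either, since by \eqref{alt} and~\eqref{rewrite},
\[
uR_yL_xR_y=-uR_yL_yR_x=0,\qquad u'L_xL_xR_y=-u'R_xL_xR_y=0.\qedhere
\]
\end{proof}

\subsection{Linearizations of $h_n$}

Fix an odd degree $d=2n+3\geqslant3$. For a multilinear monomial $m$ in $x_1,\dots,x_d$, let $\sgn m$ be the sign of the order in which the variables occur when $m$ is written out as a product. For distinct $i,j,k$ with $i<j$, there is exactly one multilinear standard monomial $m=(x_ix_j)HL_k$. Define the \textit{symbol}
\[
\sy{ij}{k}=\sy{ji}{k}=(\sgn m)\,m.
\]
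By~\eqref{triple}, its supervalue on odd basis elements $b_1,\dots,b_d$ of $\B$ is
\begin{equation}\label{value}
\begin{cases}
b_k(b_ib_j),&\text{if $b_l=\ey$ for all $l\neq i,j,k$},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
For five distinct indices $p,i,k,q,j$, put
\[
s(p,i,k;q,j)=\sum_\sigma(\sgn\sigma)\,\sy{\sigma(i)\sigma(j)}{\sigma(k)},
\]
where $\sigma$ runs over the twelve permutations of these indices that preserve the sets $\{p,i,k\}$ and $\{q,j\}$.

\begin{lm}\label{linear}
Up to sign, $s(p,i,k;q,j)$ is a complete linearization of~$h_n$. It is nonzero in~$\Ag$.
\end{lm}

\begin{proof}
Let $m=(x_ix_j)L_pR_qKL_k$, where $K$ is a chain in the remaining variables. Linearizing $x$ into $x_p,x_i,x_k$ and $y$ into $x_q,x_j$ turns $h_n$ into $\sum_\sigma\sigma m$. The monomial $\sigma m$ is skew-symmetric in its initial pair and in the arguments of its chain. Therefore
\[
\sigma m=\sgn(\sigma m)\,\sy{\sigma(i)\sigma(j)}{\sigma(k)},
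\]
and the first claim follows from $\sgn(\sigma m)=\sgn\sigma\cdot\sgn m$.

Now substitute $x_i=x_j=\ez$, $x_k=\et$, and $\ey$ for the other variables. By~\eqref{value}, only $\sigma=\mathrm{id}$ contributes to the supervalue of $s(p,i,k;q,j)$, which equals $\et(\ez\ez)=\ew\neq0$. The second claim follows by Lemma~\ref{model}.
\end{proof}

\section{Proof of the Theorem}

Let $I_n$ be the T-ideal of $\Ag$ generated by $h_n$, and let $I=\sum_{n\geqslant1}I_n$. By Lemma~\ref{monomial}, $I$ is the T-ideal of the system~\eqref{system}. By Lemma~\ref{rigid}, $I_n$ is spanned by the values of $h_n$ on linear combinations of generators, so it lies in the homogeneous component of degree $2n+3$. By Lemma~\ref{linear}, $I_n\neq0$. Hence the T-ideals $I_1+\dots+I_n$ increase strictly with~$n$, and \textit{the subvariety of $\V$ defined by \eqref{system} is not finitely based}. It remains to prove that
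\[
I=\mathrm T\bigl(\Gt_2(\V)\bigr)=\mathrm T\bigl(\Gr(\A)\bigr).
\]

\begin{lm}\label{easy}
We have $I\subseteq\mathrm T\bigl(\Gt_2(\V)\bigr)\subseteq\mathrm T\bigl(\Gr(\A)\bigr)$.
\end{lm}

\begin{proof}
When evaluating $h_n$ in $\Gt_2(\V)$, we may assume by Lemma~\ref{rigid} that $x=\gamma_1\otimes u_1+\gamma_2\otimes u_2$ with $\gamma_1,\gamma_2\in\Gr_1$. Since $x$ occurs three times in $h_n$, each term of the expansion contains some $\gamma_i$ twice and is zero. This gives the first inclusion.

By Lemma~\ref{model}, the assignment $u_1\mapsto\ey$, $u_2\mapsto\ez$ induces a homomorphism $\Gt_2(\V)\to\Gr(\A)$. Let $b_1,\dots,b_d$ be basis elements of~$\A$. Write them as monomials in $\ey,\ez$, and replace each occurrence of $\ey$ by a new $u_{1j}$ and each occurrence of $\ez$ by a new~$u_{2j}$. The resulting elements of $\Gt_2(\V)$ have images $\gamma_i\otimes b_i$ with $\gamma_1\cdots\gamma_d\neq0$. By~\eqref{super}, $\tilde f(b_1,\dots,b_d)=0$ for every multilinear identity $f(x_1,\dots,x_d)$ of $\Gt_2(\V)$. Lemma~\ref{span} now gives the second inclusion.
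\end{proof}

From now on, in every substitution, the variables that are not mentioned take the value~$\ey$.

\begin{lm}\label{key}
Let $f$ be a linear combination of symbols of odd degree $d\geqslant3$. If all supervalues of $f$ on odd elements of $\A$ vanish, then $f\in I$.
\end{lm}

\begin{proof}
Let $c_{ij|k}=c_{ji|k}$ be the coefficient of $\sy{ij}{k}$ in the given expression for~$f$. By~\eqref{value}, the substitution $x_i=x_j=x_k=\ez$ yields
\begin{equation}\label{cyclic}
c_{ij|k}+c_{jk|i}+c_{ki|j}=0\qquad\text{for all distinct }i,j,k,
\end{equation}
and the substitution $x_i=\ev$, $x_k=\ez$ yields
\begin{equation}\label{vertex}
\sum_{j\neq i,k}c_{ij|k}=0\qquad\text{for all distinct }i,k.
\end{equation}

Order the symbols $\sy{ij}{k}$, $i<j$, lexicographically by the triples $(k,j,i)$. If all coefficients are zero, there is nothing to prove. Otherwise we use induction on the largest symbol $\sy{ij}{k}$, $i<j$, with a nonzero coefficient. We have $i<k$, for otherwise the last two coefficients in \eqref{cyclic} would belong to larger symbols and would vanish.

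Keeping $k$ fixed, form a graph from the pairs $\{l,r\}$ with $c_{lr|k}\neq0$, and give the edge $\{l,r\}$ the weight $c_{lr|k}$. The vertices are the endpoints of these edges. Thus $k$ is not a vertex, $j$ is the largest vertex, and $i$ is the largest neighbour of~$j$. By~\eqref{vertex}, the weights at each vertex sum to zero. So $j$ has a second neighbour $p$, and $p<i$. If $p,i,j$ were the only vertices, then adding the sums at $i$ and $j$ and subtracting the sum at $p$ would give $2c_{ij|k}=0$. Hence there is a fourth vertex~$q$. We have found five distinct indices (so $d\geqslant5$) with
\[
p<i<k,\qquad q<j.
\]

Consider $s=s(p,i,k;q,j)$. Its term with $\sigma=\mathrm{id}$ is $\sy{ij}{k}$. Every other term is smaller: either $\sigma(k)<k$, or its symbol is one of $\sy{pj}{k}$, $\sy{iq}{k}$, $\sy{pq}{k}$. Thus $f-c_{ij|k}\,s$ is a combination of smaller symbols. By Lemmas~\ref{linear} and~\ref{easy}, $s\in I\subseteq\mathrm T\bigl(\Gr(\A)\bigr)$, so this difference again satisfies the hypothesis. By induction it lies in $I$, and so does~$f$.
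\end{proof}

\begin{lm}\label{converse}
We have $\mathrm T\bigl(\Gr(\A)\bigr)\subseteq I$.
\end{lm}

\begin{proof}
By Lemma~\ref{span}, it is enough to consider a multilinear identity $f$ of $\Gr(\A)$, say of degree~$d$. If $d\leqslant2$, then $f=0$, because $\ey\ea\neq0$ and $\ea\ey=0$. For $d\geqslant3$, write $f=f_1+f_2$, where $f_1$ and $f_2$ are combinations of standard monomials of the first and the second kind, respectively.

In a monomial of the first kind, a nonempty chain is applied to a variable. By~\eqref{triple}, all supervalues of $f_1$ on odd elements of $\A$ vanish, and so the same is true of~$f_2$. If $d$ is odd, then $f_2\in I$ by Lemma~\ref{key}. If $d$ is even, then $f_2$ is a combination of the monomials $(x_ix_j)H$. The substitution $x_i=x_j=\ez$ gives $\pm\ea$ on $(x_ix_j)H$ and zero on the others, so $f_2=0$.

In both cases $f_2\in I$, and therefore $f_1$ is an identity of $\Gr(\A)$ by Lemma~\ref{easy}. For odd $d$, it is a combination of the monomials $x_iH$, and the substitution $x_i=\ea$ gives $\pm\ea$ on $x_iH$ and zero on the others. For even $d$, it is a combination of the monomials $x_iHL_k$, and the substitution $x_i=\ea$, $x_k=\ez$ gives $\pm\ew$ on $x_iHL_k$ and zero on the others. Hence $f_1=0$ and $f\in I$.
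\end{proof}

By Lemmas~\ref{easy} and~\ref{converse}, the three T-ideals coincide. This completes the proof of the Theorem.

\begin{rem}
For $n\geqslant1$, the symbols $\sy{ij}{k}$ behave like tabloids of shape $(2n,2,1)$ twisted by the sign character, and the elements $s(p,i,k;q,j)$ are the corresponding polytabloids. In characteristic different from~$2$, relations \eqref{cyclic} and \eqref{vertex} amount to the description of the Specht module of this shape in the kernel intersection theorem of G.~D.~James \cite[Corollary~17.18]{James}. The induction in Lemma~\ref{key} is a direct proof of the case of his theorem needed here.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Belkin}
V.~P.~Belkin, Varieties of right alternative algebras, \textit{Algebra Logic} \textbf{15} (1976), 309--320.

\bibitem{Drensky}
V.~Drensky, Finite basis problem for varieties of algebraic systems, arXiv:2602.18805 (2026).

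\bibitem{Isaev}
I.~M.~Isaev, Finite-dimensional right alternative algebras that do not generate finitely based varieties, \textit{Algebra Logic} \textbf{25} (1986), 86--96.

\bibitem{IU}
N.~Ismailov, U.~Umirbaev, On a variety of right-symmetric algebras, \textit{J. Algebra} \textbf{658} (2024), 759--778.

\bibitem{James}
G.~D.~James, \textit{The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. \textbf{682}, Springer, Berlin, 1978.

\bibitem{Kemer}
A.~R.~Kemer, Finite basis property of identities of associative algebras, \textit{Algebra Logic} \textbf{26} (1987), 362--397.

\bibitem{K06}
A.~Kuz'min, On Spechtian varieties of right alternative algebras, \textit{Fundam. Prikl. Mat.} \textbf{12} (2006), no.~2, 89--100.

\bibitem{K15}
A.~Kuz'min, Non-finitely based varieties of right alternative metabelian algebras, arXiv:1502.05431 (2015).

\bibitem{Pch}
S.~V.~Pchelintsev, On identities of right alternative metabelian Grassmann algebras, \textit{J. Math. Sci.} \textbf{154} (2008), no.~2, 230--248.

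\end{thebibliography}

\end{document}
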